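# Measuring the entanglement-breaking index of a qubit channel at optimal cost: protocol and lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement-breaking index $k$ of a channel is the first number of repetitions at which it preserves no entanglement. Kopel's protocol measures it by tomography at each depth, at a cost set by two eigenvalue margins for which no general guarantee was known. We replace the eigenvalue by a ratio of two determinants. We prove, for every qubit channel of finite index $k\ge2$, that the logarithm of this ratio rises by at least $0.82/k$ per round. At most one depth can therefore be ambiguous. This gives a protocol with finite-sample confidence that locates the index to two consecutive integers without any margin assumption. Let $\mu$ be, essentially, the smallest Choi eigenvalue just before the step. For $e^{-k/(2\ln k)}\lesssim\mu\le1/30$ the protocol uses $O(k^3/(\mu\ln^2(1/\mu)))$ rounds, and we show that no strategy does better in the worst case, even with entanglement and quantum memory. Every protocol that reads each depth on its own needs a further factor of order $1/\mu$. We also determine the optimal cost of the exact integer. The optimal protocol uses one reference qubit. At fixed $\mu$, prepare-and-measure circuits already attain the optimal order $k^3$.

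## 1 Introduction

A channel is entanglement breaking (EB) when it leaves every input unentangled with any reference [1, 2]. Its index [3, 4] is

$$n_{\rm EB}(\Phi)=\min\{n\ge1:\Phi^n\text{ is EB}\}.$$

For a known channel the index can be bounded through its spectrum, stationary state or Bloch data [5–7]. The question here is how many uses of an unknown channel are needed to measure it.

A photonic experiment has established an index of 2 [8]. Kopel [9] gave a protocol for larger indices. It estimates the smallest eigenvalue of the partially transposed Choi state of $\Phi^n$ from 18 prepare-and-measure settings and tests its sign with a bootstrap. A margin $m$ costs about $3.5/m^2$ shots per setting, and both sides of the step have to be resolved. That work and its sequel [10] compute margins for particular circuits. They leave open whether many consecutive depths can have small margins, and whether the cost is necessary. We know of no earlier bound on either point.

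This paper answers both questions. The main tool is an inequality for the determinant of the Choi matrix under composition (Lemma 2). It forces a minimum height on every step (Theorem 1). It leads to a protocol that brackets the index of any qubit channel for which the index is finite and at least 2 (Theorem 2). That protocol is minimax optimal up to a universal constant, and it is quadratically cheaper in $1/\mu$ than any direct scan, including that of Ref. [9] (Theorem 3).

Several ingredients are known. The determinant test for two-qubit separability is from Ref. [11], and equivalent forms of the identity in Lemma 1 appear in Refs. [12]. Determinants of channels were studied in Ref. [13]. The closest composition inequalities we know concern concurrence and entropy [14]. Measuring in an estimated eigenbasis is the idea of Refs. [15], and reducing Pauli channels to classical samples is standard in metrology [16].

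Section 2 proves the two determinant lemmas and Sec. 3 states the protocol. Section 4 derives its guarantee. Section 5 works through a family of channels that gives the matching lower bounds, and Sec. 6 lists the limitations. Cost is counted in rounds, that is, uses of $\Phi$. The symbols $O,\Omega,\Theta$ hide universal constants only.

## 2 Setting

### 2.1 Qubit channels and the determinant test

A qubit channel $\mathcal E$ acts on Bloch vectors as $\mathbf r\mapsto A\mathbf r+\mathbf c$. Put

$$D(\mathcal E)=\det A,\qquad X(\mathcal E)=\sum_{i,j}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|).$$

The number $D$ is also the determinant of $\mathcal E$ as a linear map, and it is multiplicative under composition. The matrix $X$ is twice the Choi state. It is positive and its partial trace over the output is $\mathbb I$, so $\mathrm{Tr}X=2$ and $X\le2\mathbb I$. Write $X^\Gamma$ for its partial transpose and $\mathrm{Ad}_V(\rho)=V\rho V^\dagger$. We use three published facts.

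- **(F1)** $X^\Gamma$ has at most one negative eigenvalue, and $\mathcal E$ is EB if and only if $\det X^\Gamma\ge0$ [1, 11].
- **(F2)** If $\mathcal E$ is EB, the singular values of $A$ sum to at most 1 [2]. Hence $D(\mathcal E)\le1/27$.
- **(F3)** If $X(\mathcal E)>0$, then $\mathcal E=\mathrm{Ad}_B\circ\mathcal P\circ\mathrm{Ad}_C$ with $B,C$ invertible and $\mathcal P$ a Pauli channel [17].

Let $a_1,a_2,a_3$ be the Bloch multipliers of $\mathcal P$ in (F3). Then $D(\mathcal E)=|\det BC|^4a_1a_2a_3$.

**Lemma 1 (determinant test).** *For every qubit channel, $\det X^\Gamma=\det X-D$. Hence the channel is EB if and only if $\det X\ge D$.*

*Proof.* By continuity assume $X>0$ and use (F3). The filters multiply all three terms by $|\det BC|^4$, so it suffices to treat $\mathcal P$. The eigenvalues of $X(\mathcal P)$ are $\frac12(1+a_1\pm(a_2+a_3))$ and $\frac12(1-a_1\pm(a_2-a_3))$. Their product is

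$$\tfrac1{16}\big[(1+a_1^2-a_2^2-a_3^2)^2-4(a_1-a_2a_3)^2\big].$$

Partial transposition reverses the sign of $a_2$, which lowers this by $a_1a_2a_3$. The last claim follows from (F1). ∎

### 2.2 The Choi determinant under composition

If a channel $\Lambda$ has Kraus operators $V_i$, then

$$X(\mathcal E\circ\Lambda)=\sum_i(V_i^T\otimes\mathbb I)\,X(\mathcal E)\,(V_i^T\otimes\mathbb I)^\dagger. \tag{1}$$

The right side is a unital positive map applied to $X(\mathcal E)$. Precomposition therefore never lowers the smallest eigenvalue of $X$.

**Lemma 2 (volume inequality).** *Let $\mathcal E,\Lambda$ be qubit channels with $D(\Lambda)>0$. For every $\tau\ge0$,*

$$\det\big(X(\mathcal E\circ\Lambda)+\tau\mathbb I\big)\ \ge\ D(\Lambda)^{3/4}\,\det\big(X(\mathcal E)+\tau\mathbb I\big).$$

*Proof.* Let $\mathcal D$ be the completely depolarising channel, so that $X(\mathcal D)=\mathbb I/2$ and $\mathcal D\circ\Lambda=\mathcal D$. Replacing $\mathcal E$ by $(\mathcal E+2\tau\mathcal D)/(1+2\tau)$ reduces the claim to $\tau=0$. By continuity assume that $X=X(\mathcal E)$ and $X(\Lambda)$ are invertible.

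Apply (F3) to $\Lambda$. Since $a_1a_2a_3>0$, we can absorb a Pauli matrix into $B$ and make all $a_j$ positive. The identity then has weight $p_0=\frac14(1+a_1+a_2+a_3)\ge(a_1a_2a_3)^{1/4}$ in $\mathcal P$. So $\Lambda$ has a Kraus operator $V_1=\sqrt{p_0}\,BC$ with

$$d:=|\det V_1|=p_0|\det BC|\ge D(\Lambda)^{1/4}.$$

Put $M_i=(V_iV_1^{-1})^T$ and $Y=\sum_{i>1}(M_i\otimes\mathbb I)X(M_i\otimes\mathbb I)^\dagger\ge0$. Equation (1) gives $\det X(\mathcal E\circ\Lambda)=d^4\det(X+Y)$. Trace preservation of $\mathcal E$, and then of $\Lambda$, gives

$$\mathrm{Tr}\,Y=\sum_{i>1}\mathrm{Tr}\,M_i^\dagger M_i=\mathrm{Tr}\,(V_1^\dagger V_1)^{-1}-2\ \ge\ \frac2d-2 .$$

Since $X^{-1}\ge\mathbb I/2$,

$$\frac{\det(X+Y)}{\det X}\ \ge\ 1+\mathrm{Tr}\,X^{-1}Y\ \ge\ 1+\tfrac12\mathrm{Tr}\,Y\ \ge\ \frac1d .$$

Hence $\det X(\mathcal E\circ\Lambda)\ge d^3\det X\ge D(\Lambda)^{3/4}\det X$. ∎

From now on $\Phi$ is a qubit channel that is not EB, and $k=n_{\rm EB}(\Phi)\ge2$. By Lemma 1, $D=D(\Phi)$ is positive. Write $X_n=X(\Phi^n)$ and

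$$R_n(\tau)=\frac{\det(X_n+\tau\mathbb I)}{D^n},\qquad R_n=R_n(0),\qquad \ell_n=\ln R_n,\qquad s=\tfrac14\ln\frac1D .$$

Lemma 1 says that $\Phi^n$ is EB exactly when $R_n\ge1$. Lemma 2, with $\mathcal E=\Phi^n$ and $\Lambda=\Phi$, gives

$$R_{n+1}(\tau)\ \ge\ e^{s}R_n(\tau)\qquad(\tau\ge0). \tag{2}$$

## 3 The protocol

Five numbers are fixed in advance:

- a depth bound, an integer $K\ge2$;
- an eigenvalue scale $\mu\in(0,1)$;
- a slope $s_0\in(0,1/\ln K]$;
- a resolution $\theta\in(0,\frac12]$;
- an error probability $\delta\in(0,\frac14]$.

A wrong choice of $K$, $\mu$ or $s_0$ can widen the reported interval but does not affect its confidence level. For a collision channel with diagonal ancillas, draw the ancilla configuration afresh in each shot. Each shot is then an exact sample of $\Phi^n$.

Steps 1–3 form a *block*. A block has a depth $n\le K+1$, an accuracy $\eta\le1/20$ and a failure probability $\delta'$.

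**1. Choi matrix.** Send half of a Bell pair through $n$ rounds and measure the two qubits. The procedure in Appendix A uses $O(\ln(1/\delta')/(\eta^2\mu))$ shots. With probability at least $1-\delta'/2$ it returns a Hermitian $\hat X$ with

$$-\eta(X_n+\mu\mathbb I)\ \le\ \hat X-X_n\ \le\ \eta(X_n+\mu\mathbb I). \tag{3}$$

**2. Volume.** Run the 18 Pauli settings at the shorter depth $r=\max\{1,\lfloor K/20\rfloor\}$, and let $\hat d$ be the determinant of the estimated Bloch matrix. Put $\xi=\eta\sqrt\mu/200$. The determinant is Lipschitz on bounded matrices. By Hoeffding's inequality, $O(\ln(1/\delta')/(\eta^2\mu))$ shots therefore give

$$|\hat d-D^r|\le\xi \tag{4}$$

with probability at least $1-\delta'/2$. Set $D_\pm=\max\{0,\hat d\pm\xi\}^{1/r}$.

**3. Reading.** Compute

$$R^+=\frac{\det(\hat X+\eta\mu\mathbb I)}{(1-\eta)^4D_-^{\,n}},\qquad R^-=\frac{\det(\hat X-\eta\mu\mathbb I)}{(1+\eta)^4D_+^{\,n}} .$$

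Take $R^+=\infty$ if $D_-=0$. Take $R^-=0$ unless $\hat X>\eta\mu\mathbb I$ and $D_+>0$. The block reads *not EB* if $R^+<1$, *EB* if $R^-\ge1$, and is unresolved otherwise.

**4. Search.** Start from $[a,b]=[1,K]$. While $W=b-a\ge4$, run a block with

$$n=\lfloor(a+b)/2\rfloor,\qquad \eta=\min\{1/20,\ s_0W/160\},\qquad \delta'=\delta/(2W).$$

If $R^+>e^{20\eta}$, replace $b$ by $n$. Otherwise replace $a$ by $\lceil n-W/8\rceil$.

**5. Index.** Run a block at each depth from $\max\{1,a-2\}$ to $b+1$, with $\eta=\theta s_0/40$ and $\delta'=\delta/14$. There are at most seven such depths. Among them, let $n_-$ be the last depth read as not EB, or 0 if there is none. Let $n_+$ be the first depth read as EB, or $\infty$ if there is none. Report the interval $n_-<k\le n_+$.

## 4 Design rules

### 4.1 A step has at most one thin side

Let $m_-=-\frac12\lambda_{\min}(X_{k-1}^\Gamma)$ and $m_+=\frac12\lambda_{\min}(X_k^\Gamma)$ be the two margins of Ref. [9].

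**Theorem 1.** *If $2\le k<\infty$, then for all $n\ge1$,*

$$\ell_{n+1}\ge\ell_n+s,\qquad s\ge\frac{\ln27}{4k}>\frac{0.82}{k}.$$

*In particular at most one depth has $|\ell_n|<s/2$. Moreover*

$$m_-+m_+\ \ge\ \tfrac12D^k\big(1-D^{1/4}\big).$$

*Proof.* The first inequality is (2). The second is (F2) applied to $\Phi^k$.

For the last, take the partial transpose on the output, which does not change the spectrum. Then $\mathbb I-X^\Gamma=(\mathbb I\otimes\sigma_y)X(\mathbb I\otimes\sigma_y)\ge0$. With (F1), the three largest eigenvalues of $X^\Gamma$ lie in $[0,1]$, so $|\lambda_{\min}(X^\Gamma)|\ge|\det X^\Gamma|$. Lemma 1 now gives $2m_-\ge D^k(1-R_{k-1})$ and $2m_+\ge D^k(R_k-1)$. Add these and use $R_k-R_{k-1}\ge R_k(1-e^{-s})\ge1-e^{-s}$. ∎

### 4.2 The eigenvalue that sets the cost

For finite $k$, define the *conditioning*

$$\mu(\Phi)=\min\Big\{D^2,\ \max\{\lambda_{\min}(X_{k-1}),\,D^k\}\Big\}.$$

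This is the smallest eigenvalue of $X_{k-1}$, clipped to $[D^k,D^2]$. It is always positive. Since $\lambda_{\min}(X_{k-1})^4\le\det X_{k-1}<D^{k-1}$, we have

$$D^k\le\mu(\Phi)\le D^{\max\{2,(k-1)/4\}},\qquad\text{and so}\qquad s\ge\frac{\ln(1/\mu(\Phi))}{4k}. \tag{5}$$

The upper clip is inactive for $k\ge9$.

**Lemma 3 (accuracy of a block).** *Suppose (3) and (4) hold. Then $R^-\le R_n\le R^+$. If also $K/2\le k\le K$ and $\mu(\Phi)\ge\mu$, then*

$$R^+\le e^{10\eta-s(k-1-n)}(R_{k-1}+10\eta)\le e^{20\eta-s(k-1-n)}\qquad(n\le k-1), \tag{6}$$

$$R^-\ge e^{-20\eta}R_n\qquad(n\ge k). \tag{7}$$

*Proof.* By (3), $\hat X-\eta\mu\mathbb I\le(1+\eta)X_n$ and $(1-\eta)X_n\le\hat X+\eta\mu\mathbb I$. By (4), $D_-\le D\le D_+$. The determinant is monotone on positive matrices, which proves the first claim.

*Denominators.* The choice of $r$ gives $n\le40r$ and $2r\le\max\{2,(k-1)/4\}$. By (5), $D^r\ge\sqrt\mu$. Hence $(D_\pm/D)^r$ is within $\eta/100$ of 1, and $e^{-\eta}\le(D_\pm/D)^n\le e^\eta$.

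*Two cases.* By the definition of $\mu(\Phi)$, either (i) $X_{k-1}\ge\mu\mathbb I$ or (ii) $D^k\ge\mu$.

*Proof of (6).* Put $\tau=2\eta\mu\le\mu/10$. By (3), $\hat X+\eta\mu\mathbb I\le(1+\eta)(X_n+\tau\mathbb I)$. Together with (2), this gives

$$R^+\le e^{10\eta}R_n(\tau)\le e^{10\eta-s(k-1-n)}R_{k-1}(\tau).$$

In case (i), $R_{k-1}(\tau)\le(1+2\eta)^4R_{k-1}\le R_{k-1}+10\eta$, because $R_{k-1}<1$.

In case (ii), consider the derivative of $\det(X_{k-1}+t\mathbb I)$ for $0\le t\le0.1$. It is the third elementary symmetric function of four nonnegative numbers with mean at most $0.6$. By Maclaurin's inequality it is at most $4(0.6)^3<1$. So $R_{k-1}(\tau)\le R_{k-1}+\tau/D^{k-1}\le R_{k-1}+2\eta$.

This proves the first inequality in (6). The second follows from $R_{k-1}<1$.

*Proof of (7).* In case (ii), $\det X_k\ge D^k\ge\mu$, and the three largest eigenvalues of $X_k$ have product at most $(2/3)^3$. So $X_k\ge\mu\mathbb I$. By (1), in both cases $X_n\ge\mu\mathbb I$ for all $n\ge k$. Then (3) gives $\hat X-\eta\mu\mathbb I\ge(1-3\eta)X_n$. Finally, $((1-3\eta)/(1+\eta))^4\ge e^{-19\eta}$ for $\eta\le1/20$. ∎

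### 4.3 Guarantee and budget

**Theorem 2.** *The protocol always uses*

$$O\!\left(\frac{K\ln(1/\delta)}{\mu\,\theta^2s_0^2}\right) \tag{8}$$

*rounds. For every qubit channel that is not EB, the following hold together with probability at least $1-\delta$.*

1. *The reported interval contains $k$.*
2. *If $K/2\le k\le K$, $\mu(\Phi)\ge\mu$ and $s\ge s_0$, the interval contains at most two integers.*
3. *If in addition $|\ell_{k-1}|\ge\theta s_0$ and $\ell_k\ge\theta s_0$, the interval is $\{k\}$.*

*Proof.* Whatever its outcome, a search step leaves a width of at most $(W+1)/2+W/8\le3W/4$. The widths used are at least 4, so $\sum1/W\le1$. The failure probabilities of all blocks thus sum to at most $\delta$. Assume that no block fails. Claim 1 then follows from the first part of Lemma 3.

Under the hypotheses of claim 2, the search keeps $k\in[a,b]$. If $R^+>e^{20\eta}$, then (6) excludes $n\le k-1$, so $k\le n$. Otherwise $\ell_n\le20\eta\le sW/8$. In that case either $n<k$, or Theorem 1 gives $s(n-k)\le\ell_n$. Both alternatives imply $k\ge n-W/8$.

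Step 5 therefore covers all positive depths from $k-2$ to $k+1$. Write $h=\theta s_0=40\eta$, and note that $h\le\min\{1,s/2\}$.

- A depth $n\le k-2$ reads not EB, because (6) gives $R^+\le e^{h/2-s}<1$.
- A depth $n\ge k+1$ reads EB, because (7) and Theorem 1 give $R^-\ge e^{s-h/2}>1$.
- If $\ell_{k-1}\le-h$, depth $k-1$ reads not EB. Indeed $R_{k-1}+10\eta\le e^{-h+28\eta}$, so $R^+\le e^{38\eta-h}<1$.
- If $\ell_k\ge h$, depth $k$ reads EB, because $R^-\ge e^{h/2}$.

By Theorem 1, at least one of the last two conditions holds. This proves claims 2 and 3.

A block costs $O(K\ln(1/\delta')/(\eta^2\mu))$ rounds, so step 5 is within (8). The search costs

$$O\Big(\frac K\mu\sum_W\Big(1+\frac1{s_0^2W^2}\Big)\ln\frac{2W}\delta\Big)=O\Big(\frac K\mu\Big(\ln^2K+\frac1{s_0^2}\Big)\ln\frac1\delta\Big),$$

because the widths decrease geometrically. Since $\ln K\le1/s_0$, this is also within (8). ∎

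By Theorem 1, the choice $s_0=0.8/K$ is admissible whenever $k\le K$. A two-integer bracket thus costs $O(K^3\ln(1/\delta)/\mu)$ rounds, however thin either side of the step may be.

*Without a reference qubit.* The 18 Pauli settings give $\|\hat X-X_n\|\le\eta\mu$, and hence (3), from $O(\ln(1/\delta')/(\eta\mu)^2)$ shots. Theorem 2 therefore holds for the circuits of Ref. [9], with $\mu^2$ in place of $\mu$ in (8).

*Without prior knowledge.* At stage $j=1,2,\dots$, run the protocol with $\theta=\frac12$ and $s_0=0.8/K$ for all powers of two $K,1/\mu\ge2$ with $K^3/\mu\le2^j$. There are at most $j^2$ such runs. Give each the error probability $\delta/(2j^4)$, and stop at the first interval with at most two integers. By claim 1, all reported intervals are valid together with probability at least $1-\delta$. By claim 2, every channel with $2\le k<\infty$ is then bracketed in $O(k^3/\mu(\Phi))$ rounds, up to logarithmic factors.

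## 5 Worked example: the hardest channels

### 5.1 The optimal cost

Let $\mathcal C(K,\mu)$ be the set of qubit channels with $K/2\le k\le K$ and $\mu\le\mu(\Phi)\le3\mu$. A *strategy* may use entanglement, quantum memory, arbitrary operations between rounds and adaptive stopping. Its cost is its worst-case expected number of rounds.

A protocol is *direct* if it calls the $n$-round channels $\mathcal E_n$ as separate black boxes, paying $n$ rounds per call, and does not assume $\mathcal E_n=\Phi^n$. Precisely, its interval must contain the first EB depth with probability at least $1-\delta$ for every sequence $(\mathcal E_n)$ that stays EB once it is EB. The index readings of Ref. [9] are designed to be direct in this sense.

**Theorem 3.** *Let $K\ge24$, $\delta\le\frac14$ and $\ln30\le\ln(1/\mu)\le K/(2\ln K)$. Put*

$$N_*=\frac{K^3\ln(1/\delta)}{\mu\ln^2(1/\mu)} .$$

*The following statements concern success probability $1-\delta$ on $\mathcal C(K,\mu)$.*

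*(a) Locating the index to two consecutive integers has optimal cost $\Theta(N_*)$.*

*(b) For $0<\theta\le\frac12$, finding the exact index of the members with $|\ell_{k-1}|,\ell_k\ge\theta s$ has optimal cost $\Theta(N_*/\theta^2)$.*

*(c) Every direct protocol for task (a) costs $\Omega(N_*/\mu)$.*

For the upper bounds, (5) gives $s\ge\ln(1/(3\mu))/(4K)\ge\ln(1/\mu)/(8K)$. Apply Theorem 2 with this last value as $s_0$, taking $\theta=\frac12$ for (a). The next two subsections prove the lower bounds.

### 5.2 The round

Take a qubit with strong dephasing and rare flips. Put $k_0=K-3$ and $\gamma=\ln(1/(2\mu))/k_0$, so that $1/k_0<\gamma\le1/5$. For $t\in[-3\gamma,\gamma/2]$, let $\Phi_t$ be the Pauli channel with multipliers $(\alpha,\alpha,\beta)$, where

$$\alpha=e^{-\gamma},\qquad \beta^{k_0}=1-4\mu e^t .$$

Since $4\mu e^t\le0.15$, we have $\beta>\alpha$, and hence $s\le\gamma$. The probabilities of $\mathbb I,\sigma_x,\sigma_y,\sigma_z$ are

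$$\tfrac14\big(1+\beta+2\alpha,\ \ 1-\beta,\ \ 1-\beta,\ \ 1+\beta-2\alpha\big). \tag{9}$$

Write $q_n=(1-\beta^n)/2$ and $f_n=\ln(q_n/\alpha^n)$. The eigenvalues of $X_n$ are $q_n,q_n$ and $1-q_n\pm\alpha^n$, and the smallest is $q_n$. Therefore

$$R_n=e^{2f_n}\Big(1+\frac{q_n^2-\alpha^{2n}}{\beta^n}\Big).$$

So $\ell_n$ has the sign of $f_n$, and $|\ell_n|\ge2|f_n|$. The sequence $q_n$ is increasing and concave with $q_0=0$, which gives

$$f_{k_0}=t,\qquad \gamma\le f_{n+1}-f_n\le\gamma+1/n .$$

Three cases follow, for $0<\theta\le\frac12$.

| $t$ | index | $\lvert\ell_{k-1}\rvert$ and $\ell_k$ |
|---|---|---|
| $+\theta\gamma$ | $k_0$ | at least $2\theta\gamma\ge\theta s$ |
| $-\theta\gamma$ | $k_0+1$ | at least $2\theta\gamma\ge\theta s$ |
| $-3\gamma$ | $k_0+2$ or $k_0+3$ | not needed |

In each case $q_{k_0}=2\mu e^t$ and $q_{k-1}/q_{k_0}\in[1-1/k_0,\,1+2/k_0]$. With $k_0\ge21$ and $e^t\in[0.54,1.11]$, this gives $\mu\le q_{k-1}\le3\mu$. Also $D^k\le\alpha^{2k_0}=4\mu^2<\mu$, and $k\ge9$. So $\mu(\Phi_t)=q_{k-1}$, and all these channels lie in $\mathcal C(K,\mu)$.

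### 5.3 Lower bounds

One use of a Pauli channel can be simulated from one sample of its error distribution [16]. Any strategy is thus a randomised function of independent classical samples.

We use the change-of-measure inequality [18]. Suppose that a strategy draws $N_j$ samples from source $j$, and that an event has probability at least $1-\delta$ under the laws $(P_j)$ and at most $\delta$ under $(Q_j)$. Then

$$\sum_j\mathbb E_P[N_j]\,\mathrm{KL}(P_j\|Q_j)\ \ge\ \ln\frac1{2.4\,\delta}. \tag{10}$$

*Proof of (a) and (b).* Put $\varepsilon_t=1-\beta$. From the definition of $\beta$, we have $\varepsilon_t=\Theta(\mu/K)$ and $|d\varepsilon_t/dt|=O(\mu/K)$. Every entry of (9) is at least $\varepsilon_t/4$. Between $t$ and $t'$ each entry changes by $|\varepsilon_t-\varepsilon_{t'}|/4$. Bounding relative entropy by $\chi^2$ gives

$$\mathrm{KL}(P_t\|P_{t'})\le\frac{(\varepsilon_t-\varepsilon_{t'})^2}{\varepsilon_{t'}}=O\Big(\frac{\mu(t-t')^2}{K}\Big).$$

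For (a), take $t=\gamma/2$ and $t'=-3\gamma$. The two indices differ by at least 2, so no answer is correct for both. For (b), take $t=\theta\gamma$ and $t'=-\theta\gamma$. By (10), the costs are $\Omega(K\ln(1/\delta)/(\mu\gamma^2))$ and $\theta^{-2}$ times this. Since $\gamma=\Theta(\ln(1/\mu)/K)$, these are the stated bounds. ∎

*Proof of (c).* Take $t=\gamma/2$, so the index is $k_0$. Form a second sequence from the powers of $\Phi_t$ by replacing the multiplier $\alpha^n$ with $(1+\gamma)q_n$ at $n=k_0$ and $n=k_0+1$. These two channels are not EB, and all others are unchanged. The new sequence is EB exactly from depth $k_0+2$ on.

At the two altered depths $0\le f_n\le\frac52\gamma$. The multiplier thus changes by $q_n(1+\gamma-e^{-f_n})=O(\mu\gamma)$. Only the probabilities of $\mathbb I$ and $\sigma_z$ change, and both remain above $1/4$. A call at either depth therefore has relative entropy $O(\mu^2\gamma^2)$, and a call at any other depth has none.

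Apply (10) to the event that the reported interval has at most two integers and contains $k_0$. It follows that $\Omega(\ln(1/\delta)/(\mu\gamma)^2)$ calls are needed at the two altered depths. Each costs at least $k_0$ rounds, for a total of $\Omega(N_*/\mu)$. ∎

The family shows where the saving comes from. At the step the surviving coherence $\alpha^n$ is of order $\mu$. A direct protocol must resolve this small signal against shot noise of order one. In the determinant test it enters to leading order through $D^n$, which can be measured at a depth where the coherence is still large. What remains to be measured at full depth is the probability of a rare flip, and its shot noise is only of order $\sqrt\mu$.

## 6 Discussion and limitations

*What is optimal.* Theorem 3 is a worst-case statement over $\mathcal C(K,\mu)$, and individual channels may be cheaper. At fixed $\mu$, the variant without a reference qubit also has the optimal order $K^3$. We have not determined whether prepare-and-measure circuits can reach the optimal dependence on $\mu$.

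*What is assumed.* Preparation, measurement and the reference qubit are taken to be ideal. The validity of a reading uses the composition law only through one scalar relation, $D(\mathcal E_n)=D(\mathcal E_r)^{n/r}$. Theorem 3(c) shows that the factor $1/\mu$ cannot be saved without some assumption linking different depths. Where memory between rounds is suspected, the direct readings of Ref. [9] remain appropriate.

*Constants.* The constants have not been optimised, and no simulation or experiment is reported. We claim no numerical saving for the index-2 and index-3 targets of Ref. [9]. For those targets Theorem 1 adds a guarantee: both $|\ell_{k-2}|$ (when $k\ge3$) and $\ell_{k+1}$ are at least $s$.

*Generality.* The results apply to powers of any qubit channel, whether or not it is unital or realised with diagonal ancillas. Facts (F1) and (F3) are special to qubits, so higher dimensions need a different test.

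## Appendix A: Tomography with relative error

This appendix proves the claim of step 1, following the adaptive idea of Refs. [15]. Write $X=X_n$.

*One pass.* Fix an orthonormal basis $e_1,\dots,e_4$, a scale $\nu\le1$, an accuracy $\epsilon\le1$ and a failure probability $\zeta$. Measure $T$ copies of the state $X/2$ in each of seven bases. The first is the basis itself. The other six are obtained by pairing its vectors in one of the three possible ways and replacing both pairs by $(e_i\pm e_j)/\sqrt2$, or both by $(e_i\pm\mathrm ie_j)/\sqrt2$. Linear inversion gives a Hermitian $\hat X$.

Every outcome used for the entry $X_{ij}$ has probability at most $X_{ii}+X_{jj}$. Put $L=\ln(56/\zeta)$. Bernstein's inequality, applied to the 28 frequencies, gives

$$|\hat X_{ij}-X_{ij}|=O\Big(\sqrt{(X_{ii}+X_{jj})L/T}+L/T\Big)$$

for all $i,j$, with probability at least $1-\zeta$. Take $T=cL/(\epsilon^2\nu)$ with $c$ a large constant. The error is then at most $\frac\epsilon4\sqrt{(X_{ii}+\nu)(X_{jj}+\nu)}$. A $4\times4$ matrix with entries of modulus at most $\epsilon/4$ has norm at most $\epsilon$, so

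$$\pm(\hat X-X)\le\epsilon\,(\mathrm{diag}\,X+\nu\mathbb I).$$

Call the basis *$\nu$-good* if $\mathrm{diag}\,X+\nu\mathbb I\le4(X+\nu\mathbb I)$. In a $\nu$-good basis, a pass gives $\pm(\hat X-X)\le4\epsilon(X+\nu\mathbb I)$.

*Iteration.* Every basis is 1-good, since $X\le2\mathbb I$. In a $\nu$-good basis, a pass with $\epsilon=1/12$ gives

$$\tfrac23(X+\nu\mathbb I)\le\hat X+\nu\mathbb I\le\tfrac43(X+\nu\mathbb I).$$

In the eigenbasis of $\hat X$ it follows that

$$\mathrm{diag}\,X+\nu\mathbb I\le\tfrac32(\hat X+\nu\mathbb I)\le2(X+\nu\mathbb I)\le4(X+\tfrac\nu2\mathbb I).$$

That eigenbasis is therefore $\nu/2$-good.

Let $J$ satisfy $\mu/2<2^{-J}\le\mu$. Run such passes at $\nu=2^{-j}$ for $j=0,\dots,J-1$. Then run a last pass at $j=J$ with $\epsilon=\eta/4$, which yields (3). Give pass $j$ the failure probability $2^{j-J-2}\delta'$, so that these sum to less than $\delta'/2$. The total number of shots is

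$$O\Big(\sum_{j<J}2^j\big(\ln(1/\delta')+J-j\big)+\frac{2^J\ln(1/\delta')}{\eta^2}\Big)=O\Big(\frac{\ln(1/\delta')}{\eta^2\mu}\Big).\qquad∎$$

## References

1. M. Horodecki, P. W. Shor, M. B. Ruskai, Rev. Math. Phys. **15**, 629 (2003).
2. M. B. Ruskai, Rev. Math. Phys. **15**, 643 (2003).
3. A. De Pasquale, V. Giovannetti, Phys. Rev. A **86**, 052302 (2012).
4. L. Lami, V. Giovannetti, *Entanglement-breaking indices*, arXiv:1411.2517.
5. E. P. Hanson, C. Rouzé, D. Stilck França, *Eventually entanglement breaking Markovian dynamics: structure and characteristic times*, arXiv:1902.08173.
6. F. Sakuldee, Ł. Rudnicki, *Bounds on the breaking time for entanglement-breaking channels*, arXiv:2209.08689.
7. E. Kopel, arXiv:2609.27906 and arXiv:2609.27908.
8. Á. Cuevas et al., Phys. Rev. A **96**, 022322 (2017).
9. E. Kopel, *Measuring the entanglement-breaking index of a qubit collision channel on a quantum processor: protocol and worked example*, arXiv:2609.09350v3.
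10. E. Kopel, *Pulsed control of an entanglement-breaking index*, arXiv:2610.13135.
11. R. Augusiak, M. Demianowicz, P. Horodecki, Phys. Rev. A **77**, 030301(R) (2008); A. Sanpera, R. Tarrach, G. Vidal, Phys. Rev. A **58**, 826 (1998).
12. A. Milne, S. Jevtic, D. Jennings, H. Wiseman, T. Rudolph, New J. Phys. **16**, 083017 (2014); A. Khvedelidze, I. Rogojin, J. Math. Sci. **209**, 988 (2015).
13. M. M. Wolf, J. I. Cirac, *Dividing quantum channels*, arXiv:math-ph/0611057.
14. T. Konrad et al., Nat. Phys. **4**, 99 (2008); W. Roga, M. Fannes, K. Życzkowski, arXiv:0706.2791.
15. D. H. Mahler et al., arXiv:1303.0436; S. T. Flammia, R. O'Donnell, arXiv:2305.18519.
16. R. Demkowicz-Dobrzański, J. Kołodyński, M. Guţă, Nat. Commun. **3**, 1063 (2012); S. Pirandola, C. Lupo, arXiv:1609.02160.
17. F. Verstraete, J. Dehaene, B. De Moor, Phys. Rev. A **64**, 010101(R) (2001); S. N. Filippov, V. V. Frizen, D. V. Kolobova, arXiv:1708.08208.
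18. E. Kaufmann, O. Cappé, A. Garivier, J. Mach. Learn. Res. **17**(1), 1 (2016), Lemma 1.
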